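# Diophantine definitions of Lucas sequences with polynomially bounded unknowns

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matiyasevich showed that the relation between a Fibonacci number and its index can be defined by a Diophantine equation. In all the definitions known to us, some unknowns grow faster than any fixed power of the Fibonacci number. We show that for Lucas sequences with $Q=\pm1$, the relation $y=U_n(P,Q)$ has a Diophantine definition whose unknowns are all bounded by a polynomial in $|P|$, $n$ and $|y|$. Apart from the degree of the polynomial, this is best possible. The same holds for every integer linear recurrence whose characteristic roots are units. As an application, we define the relation $y=x^n$ by a single block of bounded universal quantifiers.

## 1 Introduction

For integers $P,Q$, let $U_n(P,Q)$ be the Lucas sequence, given by

$$U_0=0,\qquad U_1=1,\qquad U_{n+1}=PU_n-QU_{n-1}.$$

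In 1970 Matiyasevich [11] completed the solution of Hilbert's tenth problem by proving that $y=U_{2n}(1,-1)$ holds exactly when a certain polynomial equation $F(n,y,w_1,\dots,w_k)=0$ is solvable in natural numbers. By earlier work of Robinson [16], the relation $y=x^n$ then has a definition of the same kind. The unknowns in Matiyasevich's equation are very large: their number of digits is exponential in $\log y$. Adleman and Manders [1] defined $y=x^n$ with unknowns whose length is polynomial in $\log y$, and Lipmaa [10] obtained a length of about $(\log y)^2$. The recent proof of the single-fold conjecture by OpenAI [13] (see also Cantone and Omodeo [3]) makes the solution unique, and there too the length is of order $(\log y)^2$.

Length $O(\log y)$ means that the unknowns are bounded by a polynomial in $y$, and this is the case that matters in bounded arithmetic. The relations so definable form the class $\mathsf E_1$ of bounded existential relations, and their complements form the class $\mathsf U_1$ of bounded universal relations. These two classes are the first level of the hierarchy of bounded formulas; see Wilmers [18] and Kaye [8]. Bennett [2] showed that $y=x^n$ lies somewhere in this hierarchy, and Pudlák [15] gave another proof. D'Aquino [5] found a bounded existential definition of exponentiation, but only after adding the function $x^{\lfloor\log_2 y\rfloor}$ to the language.

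Artificial $\mathsf E_1$ functions of rapid growth can be made from [13] by packing the unknowns into the value of the function. This says nothing about a sequence given in advance. As far as we know, it has remained open whether Matiyasevich's relation is in $\mathsf E_1$, and whether exponentiation belongs to the first level of the hierarchy at all. We answer both questions affirmatively. The table compares the results, with $\ell$ standing for the length of the parameters.

| Relation | Length of the unknowns | Reference |
|---|---|---|
| $y=U_{2n}(1,-1)$ | exponential in $\ell$ | [11] |
| $y=x^n$ | polynomial in $\ell$ | [1], [5] |
| $y=x^n$ | about $\ell^2$ | [10], [13] |
| $y=U_n(P,\pm1)$, and its negation | $O(\ell)$ | Theorem 3.3 |
| recurrences with unit roots, and their negations | $O(\ell)$ | Theorem 4.2 |
| $y\ne x^n$ | $O(\ell)$ | Theorem 5.2 |
| $y=x^n$ | $O(\ell^{1+\epsilon})$ | Theorem 5.3 |

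We do not decide whether $y=2^n$ is in $\mathsf E_1$ as well as in $\mathsf U_1$. We show that it is if and only if the set of powers of $2$ is in $\mathsf E_1$.

A Pell equation recognises the terms of a Lucas sequence at no cost, so the difficulty lies in recognising the index. The classical method passes to a second sequence with a much larger parameter, and this squares the length. We apply that method only to indices far smaller than $n$. The few terms so obtained determine the index of $y$ modulo a number $M$, which is tiny compared with $y$. It remains to certify that $M$ exceeds the index. For this we compare heights on an elliptic curve of rank one, a device taken from [13].

Section 2 fixes the definitions and states the height comparison. Section 3 treats Lucas sequences; the main result is Theorem 3.3. Section 4 extends it to recurrences of any order, and Section 5 applies it to exponentiation. The height comparison is proved in Section 6.

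## 2 Preliminaries

Unless stated otherwise, variables range over $\mathbb Z$. The *length* of a tuple $a$ is $\ell(a)=\log(2+\max|a_i|)$. A *condition* is a Boolean combination of polynomial equations and inequalities with integer coefficients. A relation $R(a)$ has a *definition of cost* $O(f)$ if there is a condition $\Phi(a,w)$ such that

- $\Phi(a,w)$ implies $R(a)$, and
- if $R(a)$ holds, then $\Phi(a,w)$ holds for some $w$ with $\ell(w)=O(f(a))$.

The relation is in $\mathsf E_1$ if it has a definition of cost $O(\ell(a))$. It is in $\mathsf U_1$ if its complement is in $\mathsf E_1$.

An $\mathsf E_1$ definition can be turned into a single equation in natural unknowns by the usual slack variables, products and sums of squares. Adjoining equations $w_i+w_i'=(2+\sum a_j^2)^C$ then makes *every* solution polynomially bounded.

Congruences, divisibility and coprimality are in $\mathsf E_1$, as are their negations. A definition may call on finitely many relations already defined. Its cost is then the maximum of the costs of these calls and the lengths of the intermediate quantities.

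**Problem 1.** *Decide whether the relation $y=U_n(P,Q)$, with $Q=\pm1$, is in $\mathsf E_1$.*

For $a\ge3$, write $u_n(a)=U_n(a,1)$, or simply $u_n$, and put $u_{-n}=-u_n$. Let $\alpha>1$ satisfy $\alpha^2=a\alpha-1$, so that

$$\alpha^n=u_n\alpha-u_{n-1},\qquad \alpha^n-\alpha^{-n}=(\alpha-\alpha^{-1})u_n. \tag{1}$$

We use the following standard facts; see Chapter 2 of [12]. The sequence $u_n$ is strictly increasing, and the solutions of

$$s^2-ass'+s'^2=1,\qquad 0\le s<s', \tag{2}$$

are exactly the pairs $(s,s')=(u_n,u_{n+1})$ with $n\ge0$. For $n\ge0$ and $a,b\ge3$,

$$(a-1)^n\le u_{n+1}(a)\le a^n, \tag{3}$$

$$u_n(b)\equiv u_n(a)\pmod{b-a},\qquad u_n(b)\equiv n\pmod{b-2}. \tag{4}$$

We also need the law of repetition (see Lehmer [9]), in the form used by Matiyasevich: for $m,j\ge1$,

$$u_m^2\mid u_j\quad\Longrightarrow\quad u_m\mid j. \tag{5}$$

Indeed, $\gcd(u_m,u_j)=u_{\gcd(m,j)}$ forces $j=mi$ for an integer $i$. By (1) we have $\alpha^m\equiv\alpha^{-m}\pmod{u_m}$ in $\mathbb Z[\alpha]$, so

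$$\frac{u_{mi}}{u_m}=\sum_{h=0}^{i-1}\alpha^{m(i-1-2h)}\equiv i\,\alpha^{m(i-1)}\pmod{u_m}.$$

Since $\alpha$ is a unit, $u_m$ divides $i$.

Our last tool is the height comparison.

**Proposition 2.1.** *There are a constant $c_0\ge1$ and an $\mathsf E_1$ relation $J(v,w)$, on integers $v\ge2$ and $w\ge1$, such that*

$$\log w\le(\log v)^2\quad\Longrightarrow\quad J(v,w)\quad\Longrightarrow\quad\log w\le c_0(\log v)^2.$$

*Proof.* This is given in Section 6. $\Box$

## 3 Terms of Lucas sequences with $Q=\pm1$

We begin with a parameter that is large compared with the index. Fix $b_0\ge3$ such that $c_0(\log b)^2<(b-2)\log2$ for all $b\ge b_0$. Let $A(b,n,s,s')$ be the conjunction of

$$b\ge b_0,\qquad 0\le n<b-2,\qquad 0\le s<s',$$

$$s^2-bss'+s'^2=1,\qquad s\equiv n\pmod{b-2},\qquad J(b,s').$$

This relation is in $\mathsf E_1$.

**Lemma 3.1.** *If $A(b,n,s,s')$ holds, then $(s,s')=(u_n(b),u_{n+1}(b))$. The converse is true when $b\ge b_0$ and $0\le n\le\log b$.*

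*Proof.* By (2), $(s,s')=(u_j(b),u_{j+1}(b))$ for some $j\ge0$. By (3) and Proposition 2.1,

$$j\log2\le\log s'\le c_0(\log b)^2,$$

so $j<b-2$. By (4), $j\equiv n\pmod{b-2}$, and hence $j=n$.

For the converse, note that $n\le\log b<b-2$ and $\log u_{n+1}(b)\le n\log b\le(\log b)^2$. $\Box$

Next comes the classical change of parameter. It works for every index, but is too expensive to use at full size.

**Lemma 3.2.** *The relation "$a\ge3$, $n\ge0$ and $(x,x')=(u_n(a),u_{n+1}(a))$" has a definition of cost $O\big((n+1)^2(n+\log a)\big)$.*

*Proof.* Consider the system

$$3\le a<b,\qquad A(b,n,s,s'),\qquad b'>a+s',\qquad A(b',n,z,z'),$$

$$0\le x,x'<b'-a,\qquad x\equiv z,\quad x'\equiv z'\pmod{b'-a}.$$

In any solution, Lemma 3.1 and (3) give

$$0\le u_n(a)<u_{n+1}(a)\le(b-1)^n\le s'<b'-a.$$

It follows from (4) that $x=u_n(a)$ and $x'=u_{n+1}(a)$.

Conversely, we may take $b=3^nab_0$ and $b'=b+u_{n+1}(b)$. Then $\log b=O(n+\log a)$, $\log b'=O((n+1)\log b)$ and $\log z'\le n\log b'$. This gives the stated cost. $\Box$

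We can now solve Problem 1.

**Theorem 3.3.** *The relation*

$$Q=\pm1,\qquad n\ge0,\qquad y=U_n(P,Q)$$

*in the four variables $P,Q,n,y$ is in both $\mathsf E_1$ and $\mathsf U_1$.*

*Proof.* We first show that $y=u_n(a)$, with $a\ge3$ and $n\ge0$, is in $\mathsf E_1$. Fix $t_0\ge2$ such that $c_0^3(\log t)^4<t\log2$ for all $t\ge t_0$. Consider the following system in the unknowns $y',v,t,m,q,r$:

$$y^2-ayy'+y'^2=1,\qquad 0\le y<y', \tag{6}$$

$$J(v,y'),\qquad J(t,v),\qquad t\ge t_0,\qquad n<t\le u_m, \tag{7}$$

$$n=2mq+r,\qquad q\ge0,\qquad 0\le r<2m, \tag{8}$$

$$\begin{aligned}y&\equiv u_r+q\,(u_{2m+r}-u_r)&&\pmod{u_m^2},\\ y'&\equiv u_{r+1}+q\,(u_{2m+r+1}-u_{r+1})&&\pmod{u_m^2}.\end{aligned} \tag{9}$$

The five terms of the sequence that appear here are further unknowns, defined by Lemma 3.2.

Suppose that the system has a solution. By (6), $(y,y')=(u_N,u_{N+1})$ for some $N\ge0$. By (3) and (7),

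$$N\log2\le\log y'\le c_0(\log v)^2\le c_0^3(\log t)^4<t\log2.$$

Thus both $N$ and $n$ lie in the interval $[0,u_m)$.

By (1), $u_m$ divides $\alpha^{2m}-1$ in $\mathbb Z[\alpha]$. The binomial theorem and (8) therefore give

$$\alpha^{n+1}=\alpha^{r+1}\big(1+(\alpha^{2m}-1)\big)^q\equiv\alpha^{r+1}+q\,(\alpha^{2m+r+1}-\alpha^{r+1})\pmod{u_m^2}.$$

Comparing the coefficients of $1$ and $\alpha$, we see that (9) is equivalent to

$$\alpha^{N+1}\equiv\alpha^{n+1}\pmod{u_m^2}. \tag{10}$$

Put $j=|N-n|$. Then $\alpha^j\equiv1\pmod{u_m^2}$, so $u_m^2\mid u_j$. If $j\ge1$, then (5) gives $u_m\mid j$, although $j<u_m$. Hence $N=n$ and $y=u_n$.

Conversely, let $y=u_n$ and put $\ell=\ell(a,n,y)$. Take $y'=u_{n+1}$, which is at most $ay+1$, and

$$v=\max\Big(2,\big\lceil e^{\sqrt{\log y'}}\big\rceil\Big),\qquad t=\max\Big(t_0,\big\lceil e^{\sqrt{\log v}}\big\rceil\Big).$$

Then $J(v,y')$ and $J(t,v)$ hold, $n<t$ by the estimate above, and $\log t=O(\ell^{1/4})$. Let $m$ be the least index with $u_m\ge t$, and define $q,r$ by (8). The congruences (9) hold, since they are equivalent to (10) with $N=n$.

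The calls to Lemma 3.2 involve indices at most $4m$, so they cost $O(m^3+m^2\log a)$. We have $m\ge2$ and $(a-1)^{m-2}\le u_{m-1}<t$. If $m=2$, the cost is $O(\log a)$. If $m\ge3$, then $m\log a=O(\log t)$ and the cost is $O((\log t)^3)=O(\ell^{3/4})$. All the other unknowns have length $O(\ell)$. Thus $y=u_n(a)$ is in $\mathsf E_1$.

Now consider general $P$ and $Q=\pm1$. Since $U_n(-P,Q)=(-1)^{n-1}U_n(P,Q)$, we may assume that $P\ge0$. For $(P,Q)=(0,\pm1)$ or $(1,1)$ the sequence is periodic, and $U_n(2,1)=n$. In these cases both assertions are clear. The case $Q=1$, $P\ge3$ has just been treated. For $Q=-1$ and $P\ge1$, put $a=P^2+2$ and use

$$U_{2k}(P,-1)=P\,u_k(a),\qquad U_{2k+1}(P,-1)=u_{k+1}(a)-u_k(a).$$

This proves membership in $\mathsf E_1$.

In the last two cases the sequence is non-decreasing, and $U_{k+1}\le(P+1)U_k+1$. We have $y\ne U_n$ if and only if there are $k,z$ with $0\le k\le n$ and $z=U_k$ such that

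$$(k=n\ \text{ and }\ z\ne y)\qquad\text{or}\qquad z>|y|.$$

If $U_n\le|y|$, take $k=n$. Otherwise take the least $k$ with $U_k>|y|$. In either case $z\le(P+1)|y|+1$, so the complement is in $\mathsf E_1$ too. $\Box$

**Remark.** The order $O(\ell)$ cannot be improved. Suppose that an equation $F(n,y,w)=0$ defines $y=U_n(1,-1)$. At a solution, $F(n,Y,w)$ is a non-zero polynomial in $Y$, since otherwise every $Y$ would satisfy the relation. Its root $y$ is therefore bounded by a fixed polynomial in $n$ and $w$. Hence $\ell(w)\gg\log y$ for large $n$.

## 4 Recurrences of higher order

In higher degree there is in general no Pell equation that singles out the powers of one unit. We identify such a power instead by the sizes of its conjugates and by one congruence. Theorem 3.3 provides the scale on which the sizes are measured.

Let $K$ be a number field of degree $D$, with ring of integers $\mathcal O$ and norm $\mathrm N$. Let $\sigma$ run over the complex embeddings of $K$. Elements of $\mathcal O$ are represented by their coordinates in a fixed integral basis.

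Put $\varphi=(3+\sqrt5)/2$. For $k\in\mathbb Z$ we have $\varphi^k=u_k(3)\varphi-u_{k-1}(3)$, and Theorem 3.3 defines these two coordinates at cost $O(|k|+1)$. The inequalities below, between numbers $|\sigma\gamma|$ and powers of $\varphi$, are semialgebraic conditions on the coordinates with fixed real algebraic coefficients. By the Tarski–Seidenberg theorem, they are conditions in the sense of Section 2.

**Proposition 4.1.** *Let $\varepsilon$ be a fixed unit of $\mathcal O$. The relation $\gamma=\varepsilon^n$, between $\gamma\in\mathcal O$ and $n\ge0$, is in $\mathsf E_1$.*

*Proof.* We may suppose that $\varepsilon$ is not a root of unity. By Kronecker's theorem, the number $\mu=\prod_\sigma\max(1,|\sigma\varepsilon|)$ then exceeds $1$, and so $n=O(\ell(\varepsilon^n))$. It is therefore enough to give a definition of cost $O(n+1)$. Fix an integer $c\ge1$ with $\varphi^{-c}\le|\sigma\varepsilon|\le\varphi^c$ for all $\sigma$.

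We first define $\theta=\varepsilon^k$, for $k\ge0$, at cost $O(k^2+1)$. The system is

$$b>2\varphi^{ck}+2\varphi^c,\qquad |\sigma\theta|\le\varphi^{ck}\ \text{ for all }\sigma,$$

$$\theta\equiv u_k(b)\,\varepsilon-u_{k-1}(b)\pmod{b-\varepsilon-\varepsilon^{-1}}.$$

Modulo $b-\varepsilon-\varepsilon^{-1}$ we have $\varepsilon^2\equiv b\varepsilon-1$. So $\theta=\varepsilon^k$ satisfies the system for every admissible $b$, by (1). For any solution $\theta$, the algebraic integer $(\theta-\varepsilon^k)/(b-\varepsilon-\varepsilon^{-1})$ has all its conjugates of modulus less than $1$, and is therefore zero. With $b$ as small as possible, Theorem 3.3 gives the cost $O(k^2+1)$.

For $\gamma=\varepsilon^n$ we use the following system. Here $\theta=\varepsilon^m$ and $\theta'=\varepsilon^r$ are defined as above, and there is one integer unknown $p_\sigma$ for each $\sigma$:

$$n=mq+r,\qquad q\ge0,\qquad 0\le r<m, \tag{11}$$

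$$\varphi^{p_\sigma-1}\le|\sigma\theta|\le\varphi^{p_\sigma},\qquad |\sigma\gamma|\le\varphi^{qp_\sigma}|\sigma\theta'|, \tag{12}$$

$$\gamma\equiv\theta'\pmod{\theta-1},\qquad |\mathrm N(\theta-1)|>(\varphi^q+1)^D. \tag{13}$$

Given a solution, put $\delta=\gamma\varepsilon^{-n}=\gamma/(\theta^q\theta')$. This lies in $\mathcal O$ because $\varepsilon$ is a unit. By (12), $|\sigma\delta|\le\varphi^q$ for every $\sigma$. By (13), $\theta-1$ divides $\delta-1$, while

$$|\mathrm N(\delta-1)|\le(\varphi^q+1)^D<|\mathrm N(\theta-1)|.$$

Hence $\delta=1$, as required.

Conversely, let $\gamma=\varepsilon^n$. For any $m\ge1$ we can satisfy every condition except perhaps the inequality in (13). To arrange that one, let $2\tau>0$ be the minimum of $|\sigma\varepsilon^j-1|$ over all $\sigma$ and $1\le j\le D$. Among $D+1$ consecutive values of $m$, each $\sigma$ has $|\sigma\varepsilon^m-1|<\tau$ for at most one value. So one of these values satisfies $|\sigma\varepsilon^m-1|\ge\tau$ for all $\sigma$. Moreover, if $|\sigma\varepsilon|>1$, then $|\sigma\varepsilon^m-1|\ge(1-|\sigma\varepsilon|^{-1})|\sigma\varepsilon|^m$. For this value of $m$ we obtain

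$$|\mathrm N(\varepsilon^m-1)|\ge c_1\mu^m,$$

with $c_1>0$ independent of $m$.

Choose such an $m$ with $0\le m-\lceil C(\sqrt n+1)\rceil\le D$, where $C\ge1$ is a constant. Then $q\le\sqrt n$, and the inequality in (13) holds for every $n$ once $C$ is large enough. The definitions of $\theta$ and $\theta'$ cost $O(m^2)=O(n+1)$. Since $|p_\sigma|\le cm+1$, all the exponents of $\varphi$ in (12) and (13) are $O(n+1)$. The total cost is therefore $O(n+1)$. $\Box$

**Theorem 4.2.** *Let $(G_n)_{n\ge0}$ be a sequence of integers satisfying a linear recurrence whose characteristic polynomial is monic, has integer coefficients, and has constant term $\pm1$. Then the relation $y=G_n$ is in both $\mathsf E_1$ and $\mathsf U_1$.*

*Proof.* Let $K$ be the splitting field of the characteristic polynomial, and let $T$ be the number of roots of unity in $K$. We treat each residue class of $n$ modulo $T$ separately. On such a class,

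$$G_{Tk+s}=\sum_i f_i(k)\,\varepsilon_i^k. \tag{14}$$

Here the $f_i\in K[X]$ are non-zero, and the $\varepsilon_i$ are distinct $T$th powers of units. No quotient $\varepsilon_i/\varepsilon_j$ with $i\ne j$ is a root of unity, and the only root of unity that can occur among the $\varepsilon_i$ is $1$. If no other $\varepsilon_i$ occurs, then (14) is a polynomial in $k$ and there is nothing to prove.

Otherwise $\rho=\max|\varepsilon_i|>1$, by Kronecker's theorem, since the set of the $\varepsilon_i$ is stable under conjugation. We use the growth theorem of Evertse and of van der Poorten and Schlickewei; see [6] and the appendix to [7]. It states that a sum (14), whose roots are algebraic integers of largest modulus $\rho>1$ with no quotient of two of them a root of unity, has modulus at least $\rho^{k/2}$ for all large $k$. Thus

$$k=O\big(\ell(G_{Tk+s})\big). \tag{15}$$

Now define each $\varepsilon_i^k$ by Proposition 4.1 and substitute in (14). The cost is $O(k+1)$, so (15) gives membership in $\mathsf E_1$.

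By (15) there is also an integer $C$ such that $|G_{Tk+s}|>\varphi^j$ whenever $j\ge0$ and $k\ge C(j+1)$. Hence $y\ne G_{Tk+s}$ if and only if one of the following holds:

- $|y|\le\varphi^j$ and $k\ge C(j+1)$ for some $j\ge0$;
- $z=G_{Tk+s}$ for some $z\ne y$.

Take the least $j\ge0$ with $|y|\le\varphi^j$. If the first alternative fails for this $j$, then $k=O(\ell(y))$, and so $\ell(z)=O(\ell(y))$ in the second. $\Box$

## 5 An application: the relation $y=x^n$

In this section $x,y,n$ are natural numbers. We begin with a classical congruence, which goes back to Robinson [16].

**Lemma 5.1.** *For $x\ge2$ and $k\ge0$, the relation $z=x^k$ has a definition of cost $O((k+1)^2\log x)$.*

*Proof.* Put $b=u_{k+1}(x+1)+x+1$ and $M=bx-x^2-1$. By (3), $M>x^k$. Since $x^2\equiv bx-1\pmod M$, it follows from (1) that $x^k$ is the least non-negative residue of $u_k(b)x-u_{k-1}(b)$ modulo $M$. Now apply Theorem 3.3, noting that $\log b=O((k+1)\log x)$. $\Box$

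We shall use two elementary facts, valid for $g\ge2$ and $m\ge1$. First, if $n=mq+r$ with $q\ge0$ and $0\le r<m$, then

$$g^n\equiv g^r\big(1+q(g^m-1)\big)\pmod{(g^m-1)^2}. \tag{16}$$

Second, for $i,j\ge0$,

$$g^i\equiv g^j\pmod{(g^m-1)^2}\quad\Longrightarrow\quad m(g^m-1)\mid i-j. \tag{17}$$

To see (17), note that the hypothesis forces $|i-j|=mh$ for an integer $h$, and that $(g^{mh}-1)/(g^m-1)\equiv h\pmod{g^m-1}$.

**Theorem 5.2.** *The relation $y=x^n$, in the three variables $x,n,y$, is in $\mathsf U_1$.*

*Proof.* The cases $x\le1$ and $y=0$ are trivial, so let $x\ge2$ and $y\ge1$. We claim that $y\ne x^n$ if and only if (a) or (b) below holds.

(a) Some divisor $d>1$ of $y$ is coprime to $x$.

(b) There are factorisations $x=gg'$ and $y=zz'$ into positive integers, with $g\ge2$ and

$$\gcd(g,g')=\gcd(z,g')=\gcd(z',g)=1,$$

for which at least one of the following is true.

- (b1) For some $k\ge1$, we have $z<u_{k+1}(g+1)$ and $n\ge2k$.
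- (b2) For some $m\ge1$, the number $z$ is not congruent to the right-hand side of (16) modulo $(g^m-1)^2$.

Suppose first that $y=x^n$. Then (a) fails, and any factorisation as in (b) has $z=g^n$. Condition (b1) fails because $u_{k+1}(g+1)\le g^{2k}$, and (b2) fails by (16).

Suppose next that $y\ne x^n$ and that (a) fails. Then some prime $p\mid x$ has $v_p(y)\ne n\,v_p(x)$. Put

$$e=v_p(x),\qquad i=v_p(y),\qquad g=p^e,\qquad z=p^i,$$

and let $k\ge1$ be least with $g^k>z$. By (3),

$$z<u_{k+1}(g+1)\le g^{2k}\le(xy)^2.$$

If $n\ge2k$, then (b1) holds, and by Theorem 3.3 its cost is $O(\ell(x,n,y))$.

If $n<2k$, let $m$ be least with $g^m>2k$. Since $i<ek$, we have

$$0<|i-en|<2ek\le e(g^m-1).$$

Apply (17) with $p$ and $em$ in place of $g$ and $m$. It shows that $z\not\equiv g^n\pmod{(g^m-1)^2}$, so (b2) holds. Lemma 5.1 defines the powers $g^m$ and $g^r$ at cost $O(m^2\log g)$. Either $m=1$ or $g^m\le(2k)^2$, so this cost is $O(\log x+(\log2k)^2)$. As $k\le1+\log_2y$, it is again $O(\ell(x,n,y))$. $\Box$

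On the existential side we obtain the following.

**Theorem 5.3.**

(i) *For every $\epsilon>0$, the relation $y=x^n$ has a definition of cost $O(\ell(x,n,y)^{1+\epsilon})$.*

(ii) *The relation $y=2^n$ is in $\mathsf E_1$ if and only if the set of powers of $2$ is in $\mathsf E_1$.*

*Proof.* (i) We may assume that $x\ge2$ and $n\ge1$. Fix an integer $s\ge1/\epsilon$ and use the system

$$n=\sum_{i=0}^{s-1}n_iB^i,\qquad 0\le n_i<B,\qquad z_s=1,\qquad z_i=z_{i+1}^{\,B}\,x^{n_i},\qquad y=z_0.$$

Every solution has $y=x^n$. Conversely, we may take $B=\lfloor n^{1/s}\rfloor+1$. Each of the $2s$ powers in the recursion then has exponent at most $B$ and value at most $y$. By Lemma 5.1 it costs $O(B\log y)$, a power of $1$ being trivial. Since $n\le\log_2y$, the result follows.

(ii) The forward implication holds because $n\le2^n$. For the other, require that $y$ be a power of $2$, that

$$k\ge1,\qquad y<u_{k+1}(3),\qquad n<2k<2^m,$$

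and that $y$ be congruent to the right-hand side of (16) with $g=2$. If $y=2^i$, then $i<2k$, and (17) gives $i=n$. Conversely, if $y=2^n$, take $k=n+1$ and the least admissible $m$. The cost is $O(k+m^2)=O(\ell(y))$. $\Box$

## 6 Proof of Proposition 2.1

The argument rests on the fact that the height of the $k$th multiple of a point grows like $k^2$, while its first difference grows like $k$. This is the device of [13], where it yields a single-fold function of intermediate growth. Curves of rank one were used earlier for Diophantine definitions by Poonen [14], and height comparisons were used by Garcia-Fritz, Pasten and Vidaux in work on undecidability over $\mathbb Q$. We give the details because we need a bound on the unknowns.

The rational points of the curve

$$Y^2+Y=X^3-X$$

form an infinite cyclic group generated by $R_0=(0,0)$; this is curve 37A in [4]. For a rational number $X$ in lowest terms, let $H(X)$ be the larger of the absolute values of its numerator and denominator. By the theory of the canonical height [17, Theorem VIII.9.3], there are constants $\eta,\kappa>0$ such that

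$$\big|\log H(X(kR_0))-\eta k^2\big|\le\kappa\qquad(k\ne0). \tag{18}$$

The affine rational points $(X,Y)$ with $X\ne0$ are the points $kR_0$ with $|k|\ge2$. For such a point, the first coordinate of $(k+1)R_0$ is

$$X'=(Y/X)^2-X.$$

Let $L$ be a positive integer, to be chosen below. For $v\ge2$ and $w\ge1$, let $J(v,w)$ assert that there is a rational point $(X,Y)$ with $X\ne0$ such that

$$w\le H(X)\le(2w)^L,\qquad H(X')\le v^LH(X),\qquad H(X)\le v^LH(X'). \tag{19}$$

Write $X,Y,X'$ as fractions, and certify by Bézout coefficients that they are in lowest terms. All these integers can be taken bounded by a fixed power of $2H(X)$, and hence by a fixed power of $2w$. So $J$ is in $\mathsf E_1$.

Suppose that $\log w\le(\log v)^2$. Let $k\ge2$ be least with $\eta k^2-\kappa\ge\log w$, so that $k=O(1+\sqrt{\log w})$. For the point $kR_0$, (18) gives

$$\log w\le\log H(X)=O(\log2w)$$

and

$$|\log H(X')-\log H(X)|\le\eta(2k+1)+2\kappa=O(\log v).$$

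The implied constants depend only on $\eta$ and $\kappa$. We may therefore fix $L$ so large that (19) holds in every such case. This proves the first implication.

Suppose now that $J(v,w)$ holds, with the point $kR_0$. By (18) and the last two inequalities in (19),

$$\eta|k|\le\eta|2k+1|\le L\log v+2\kappa.$$

Since $v\ge2$, it follows that

$$\log w\le\eta k^2+\kappa\le c_0(\log v)^2$$

for a constant $c_0\ge1$. This proves the second implication, and with it Proposition 2.1. $\Box$

## References

[1] L. Adleman and K. Manders, Diophantine complexity, *Proc. 17th IEEE Symposium on Foundations of Computer Science* (1976), 81–88.

[2] J. H. Bennett, *On spectra*, Ph.D. thesis, Princeton University, 1962.

[3] D. Cantone and E. G. Omodeo, On the proof of the Diophantine singlefold-ness conjecture: canonical height quotients and exact witness transfer, arXiv:2611.38234.

[4] J. E. Cremona, *Algorithms for Modular Elliptic Curves*, 2nd ed., Cambridge University Press, 1997.

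[5] P. D'Aquino, Pell equations and exponentiation in fragments of arithmetic, *Ann. Pure Appl. Logic* 77 (1996), 1–34.

[6] J.-H. Evertse, On sums of $S$-units and linear recurrences, *Compositio Math.* 53 (1984), 225–244.

[7] C. Fuchs and S. Heintze, On the growth of linear recurrences in function fields, *Bull. Aust. Math. Soc.* 104 (2021), 11–20.

[8] R. Kaye, Diophantine induction, *Ann. Pure Appl. Logic* 46 (1990), 1–40.

[9] D. H. Lehmer, An extended theory of Lucas' functions, *Ann. of Math.* 31 (1930), 419–448.

[10] H. Lipmaa, On Diophantine complexity and statistical zero-knowledge arguments, *ASIACRYPT 2003*, Lecture Notes in Comput. Sci. 2894, 398–415.

[11] Yu. V. Matiyasevich, Enumerable sets are Diophantine, *Dokl. Akad. Nauk SSSR* 191 (1970), 279–282.

[12] Yu. V. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[13] OpenAI, Single-fold Diophantine representations, preprint, 24 September 2026, github.com/openai/math.

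[14] B. Poonen, Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers, *ANTS V*, Lecture Notes in Comput. Sci. 2369 (2002), 33–42.

[15] P. Pudlák, A definition of exponentiation by a bounded arithmetical formula, *Comment. Math. Univ. Carolin.* 24 (1983), 667–671.

[16] J. Robinson, Existential definability in arithmetic, *Trans. Amer. Math. Soc.* 72 (1952), 437–449.

[17] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[18] G. Wilmers, Bounded existential induction, *J. Symbolic Logic* 50 (1985), 72–90.
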